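\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\mathsf T}}
\DeclareMathOperator{\rank}{rank}

\title{Lossless rank extractors of polynomial size\\ over fields of polylogarithmic size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lossless rank extractor is a list of $k\times n$ matrices over $\F_q$ such that every
$k$-dimensional subspace of $\F_q^n$ is mapped bijectively onto $\F_q^k$ by all but an
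$\eps$ fraction of the list. Random lists of polynomial size have this property as soon
as $q\ge 4/\eps$. The known explicit lists of polynomial size need much larger fields:
(i) the construction of Gabizon and Raz needs $q$ to exceed $n$; (ii) the recent function
field construction of Guo, Raj, Shangguan and Zhang needs $q$ to be polynomial in $k$.

In this paper we reduce the dependence on $k$ exponentially. For an absolute constant $C$
and every prime power $q\ge(\log(2k)/\eps)^C$, we construct a lossless rank extractor of
size $n\,(k\log n/\eps)^{O(1)}$ in deterministic polynomial time. When
$\eps\le1/\log(2k)$, the field size is optimal up to a polynomial. This gives linear
seeded extractors for affine sources with logarithmic seed and no entropy loss over
fields of polylogarithmic size. Each matrix is a sum of corrections of decreasing rank.
One correction uses $O(\log\Lambda)$ random bits and divides the bound on the corank by
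$\Lambda$, where $\Lambda$ is polylogarithmic for constant $\eps$. The remaining kernel
is tracked by subspace designs from folded Reed--Solomon codes, and all these designs
read their seeds from one common random string.
\end{abstract}

\section{Introduction}
A recurring task in derandomization is to compress an unknown subspace by a linear map
without lowering its dimension. It arises in the extraction of randomness from affine
sources \cite{GR}, in polynomial identity testing \cite{FS} and in the construction of
dimension expanders \cite{FG}. Stated in terms of kernels, it is the task of constructing
the subspace designs used in list decoding \cite{GX,GK}. The most demanding case is the
one in which the target has exactly the dimension of the subspace. This paper treats that
case over small fields. All logarithms are to base $2$, and lists may contain repetitions.

\begin{defn}
Let $1\le k\le n$. A list $\mathcal P$ of matrices in $\F_q^{k\times n}$ is an
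\emph{$(n,k,\eps)_q$-lossless rank extractor} if, for every subspace
$V\subseteq\F_q^n$ of dimension $k$, at most $\eps|\mathcal P|$ members $P$ of the list
satisfy $V\cap\ker P\ne\{0\}$. The number $|\mathcal P|$ is its \emph{size}.
\end{defn}

\subsection{Known results}
If explicitness is not required, the right field size is $\Theta(1/\eps)$, whatever $n$
and $k$ are. The following facts are standard.

\begin{prop}\label{prop:limit}
Let $1\le k<n$ and $0<\eps\le1/2$. An $(n,k,\eps)_q$-lossless rank extractor can exist
only if $q+1\ge1/\eps$. If $q\ge4/\eps$, there is one of size $O(kn\log q/\eps)$.
\end{prop}
\begin{proof}
A space of dimension $k+1$ is the union of $q+1$ subspaces of dimension $k$, and it meets
the kernel of every $k\times n$ matrix nontrivially. This proves the first claim. A random
matrix fails on a given $V$ with probability less than $1/(q-1)\le\eps/3$. So more than
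$\eps N$ out of $N$ random matrices fail with probability at most $(e/3)^{\eps N}$, and
there are at most $q^{kn}$ subspaces $V$.
\end{proof}

Gabizon and Raz \cite{GR} gave an explicit list of size $O(nk^2/\eps)$, and Forbes and
Shpilka \cite{FS} reduced the size to $O(nk/\eps)$. In both constructions the matrices are
indexed by field elements, so the field must be as large as the list. Forbes and Guruswami
\cite{FG} asked for better constructions over small fields. Guo, Raj, Shangguan and Zhang
\cite{GRSZ} recently used function fields to make the field size independent of $n$. They
obtain nearly optimal size over non-prime fields with $q\ge\mathrm{poly}(k)$, and weaker
bounds over other fields.

Smaller fields can be reached by giving up losslessness or polynomial size. The linear
version \cite{Che} of the condenser of Guruswami, Umans and Vadhan \cite{GUV} has
polynomial size over $\F_2$, but it has $(1+\alpha)k+O(\log(n/\eps))$ rows for a constant
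$\alpha>0$. The rank condensers of Cohen, Doron and Goldgraber \cite{CDG} over fixed
fields also have constant output rate. For general sources and a logarithmic seed, the
extractors of \cite{DKSS,TU} lose $k/\mathrm{polylog}(n)$ bits. The extractors of
\cite{RRV} recover essentially all the entropy, but they have quasi-polynomially many
seeds. To our knowledge, the following has remained open even for constant $\eps$.

\begin{quote}
{\bf Open Problem.} Explicitly construct $(n,k,\eps)_q$-lossless rank extractors of size
$\mathrm{poly}(n/\eps)$, for all $k\le n$, over fields that are much smaller than the rank,
say with $q=k^{o(1)}$.
\end{quote}

\subsection{Our results}
We solve this problem for all fields above a polylogarithmic threshold. We assume that
$\F_q$ is given in a form that allows arithmetic in time $\mathrm{poly}(\log q)$.

\begin{theorem}{\bf (Main Theorem)}\label{thm:main}
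There is an absolute constant $C$ with the following property. Let $1\le k\le n$, $n\ge2$
and $0<\eps\le1/2$, and let $q$ be any prime power with
\[
q\ge\left(\frac{\log(2k)}{\eps}\right)^{C}.
\]
Then an $(n,k,\eps)_q$-lossless rank extractor of size $n\,(k\log n/\eps)^{O(1)}$ can be
constructed deterministically in time $\mathrm{poly}(n,1/\eps,\log q)$.
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[(i)] There is no condition on the characteristic, and prime fields are included.
\item[(ii)] If $\eps\le1/\log(2k)$, then $q\ge\eps^{-2C}$ suffices. By Proposition
\ref{prop:limit}, this is best possible apart from the exponent.
\item[(iii)] The theorem does not cover fields of constant size when $k$ grows. Also, our
lists are polynomially longer than those of \cite{FS,GRSZ} over the large fields where
these apply. We have not optimized the exponents.
\end{itemize}
\end{rmk}

Let $V$ be a $k$-dimensional subspace of the direction space of an affine source, or the
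space of vectors supported on $k$ given positions. These two choices give the following.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, the following objects are explicit.
\begin{itemize}
\item[{\rm(i)}] A linear seeded extractor from $\F_q^n$ to $\F_q^k$ with
$\mathrm{poly}(n/\eps)$ seeds whose output, on any affine source of dimension at least
$k$, is exactly uniform for a $1-\eps$ fraction of the seeds.
\item[{\rm(ii)}] A list of $\mathrm{poly}(n/\eps)$ linear codes over $\F_q$ of length $n$
and dimension at least $n-k$ such that any fixed set of $k$ erasures is corrected by a
$1-\eps$ fraction of the codes.
\end{itemize}
\end{cor}

\subsection{Our techniques}
We start from the zero matrix and add corrections of smaller and smaller rank, in the
spirit of repeated extraction \cite{WZ}. Put $\Lambda=\Theta(\log n/\eps)$. Each round
divides our bound on the corank by $\Lambda$. If a round costs only $O(\log\Lambda)$
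random bits, the total cost is $O(\log(n/\eps))$. There are two obstacles.

The first is to locate the current kernel, which is a small subspace of $\F_q^n$. A fresh
condenser for it would cost about $\log n$ bits. We instead condense the sketch used in
the preceding round. This is cheap but slightly lossy. To recover the loss, we return to
each sketch after $2,4,8,\dots$ rounds. The condenser used after $a$ rounds needs a seed
of length $O(a\log\Lambda)$, and it reads this seed from the random bits of the last $a/2$
rounds. The subspace that it must preserve was determined before these bits were drawn.
So all the condensers can share the same bits. The condensers themselves are the subspace
designs of Guruswami and Kopparty \cite{GK}.

The second obstacle is to gain a factor $\Lambda$ in one round. For this we pair the
sketched kernel with the sketched cokernel by a bilinear form of almost full rank. We use
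the action of cyclic shifts on the pivot positions of a subspace, an idea of Dvir and
Shpilka \cite{DS}. Pseudorandom shifts spread the pivots evenly over many small groups,
and a Cauchy matrix pairs them inside each group. A variable $z$ separates the shifted
pieces. Its degree depends only on the number of pieces, so it can be specialized in a
small field.

\subsection{Organization}
Section 2 constructs the sketches and bounds the part of a changing subspace that they
miss. Section 3 constructs the corrections; it is the source of the condition on $q$.
Section 4 combines the two and proves the Main Theorem.

\section{Construction of sketches}
\subsection{Lossy condensers}
We begin with a familiar bound on the rank lost by specializing a variable.

\begin{lemma}\label{lem:spec}
Let $\F$ be a field and let $M(z)$ be a matrix over $\F[z]$ of rank $r$ over $\F(z)$.
If its $r\times r$ minors have degree at most $\delta$, then
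$\sum_{c\in\F}(r-\rank M(c))\le\delta$.
\end{lemma}
\begin{proof}
Fix a nonsingular $r\times r$ submatrix. If $\rank M(c)=r-e$, then row operations over
$\F$ make $e$ rows of this submatrix divisible by $z-c$. Hence $(z-c)^e$ divides its
determinant.
\end{proof}

The next lemma is the folded Reed--Solomon subspace design of \cite{GK}, written over the
base field. We include the proof for the parameters that we need.

\begin{lemma}[\cite{GK}]\label{lem:cond}
Let $q$ be any prime power, let $N,m,D$ be positive integers and put $R=\max\{N,2mD\}$. In
time $\mathrm{poly}(R,\log q)$ one can construct matrices $E_0,\dots,E_{D-1}$ over $\F_q$,
with $N$ columns and at most $2m(2\log R+1)$ rows, such that every subspace
$U\subseteq\F_q^N$ of dimension at most $m$ satisfies
\[
\sum_{j=0}^{D-1}\dim(U\cap\ker E_j)\le N.
\]
\end{lemma}
\begin{proof}
Let $d$ be the least integer with $q^d>R^2$, so $d\le2\log R+1$. If $d>1$, then
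$q^d\le R^4$ and $\F_{q^d}$ can be built by exhaustive search. Fewer than $R^2$ elements
have multiplicative order below $R$. So by testing $R^2$ nonzero elements we find
$\gamma\in\F_{q^d}$ of order at least $R$. Identify $\F_q^N$ with the polynomials of
degree less than $N$, and put
\[
E_jf=\bigl(f(\gamma^{2mj+i})\bigr)_{0\le i<2m}\in\F_{q^d}^{2m}\simeq\F_q^{2md}.
\]
Let $f_1,\dots,f_u$ be a basis of $U$ with distinct degrees, and let
$W(z)=(f_a(\gamma^bz))_{1\le a\le u,\,0\le b<u}$. The coefficient of
$z^{\sum_a\deg f_a}$ in $\det W(z)$ is a nonzero multiple of the Vandermonde determinant
of the distinct elements $\gamma^{\deg f_a}$. Thus $\det W(z)$ is nonzero, and its degree
is at most $mN$. At each of the $m$ points $\gamma^{2mj+i}$ with $0\le i<m$, the rank of
$W$ is at most $u-\dim(U\cap\ker E_j)$. These points are distinct for distinct pairs
$(i,j)$. Now apply Lemma \ref{lem:spec} over $\F_{q^d}$ and divide by $m$.
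\end{proof}

\subsection{Construction}\label{sec:sketch}
Let $n\ge2$ and $0<\eps\le1/2$. We fix the parameters
\[
\Lambda=\left\lceil\frac{2^{10}\log n}{\eps}\right\rceil,\qquad
T=\left\lceil\frac{\log n}{\log\Lambda}\right\rceil,\qquad
g_t=\Lambda^{T-t},\qquad \beta_t=\Lambda^2g_t .
\]
The number $g_t$ is defined for every $t\ge0$, and it is an integer for $t\le T$. Note
that $1\le T\le\log n$, that $n\le g_0<n\Lambda$, and that $\Lambda\ge2^{11}\log n$.

Let $\sigma_1,\dots,\sigma_T$ be independent and uniform in $\{0,\dots,\Lambda^{10}-1\}$.
Call a pair $(i,a)$ \emph{admissible} if $i\ge0$, $a\in\{1,2,4,\dots\}$ and $i+a\le T$.
For such a pair, apply Lemma \ref{lem:cond} with
\begin{equation}\label{eq:param}
N=\beta_i,\qquad m=g_{i+a},\qquad D=\Lambda^{10\lceil a/2\rceil}\ge\Lambda^{2a+6}.
\end{equation}
Let $E_{i,a}$ be the matrix whose index has the digits
\begin{equation}\label{eq:seed}
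\sigma_{i+\lfloor a/2\rfloor+1},\ \dots,\ \sigma_{i+a}
\end{equation}
in base $\Lambda^{10}$. Here $R\le\Lambda^{11T}$, and therefore
\[
2(2\log R+1)\le44(\log n+\log\Lambda)+2\le\Lambda .
\]
So $E_{i,a}$ has at most $\Lambda g_{i+a}$ rows.

We now define the \emph{sketches} $\Phi_t\in\F_q^{\beta_t\times n}$ for $0\le t\le T$. Let
$\Phi_0$ be the identity matrix padded with zero rows. For $t\ge1$, stack the matrices
\[
E_{i,a}\Phi_i,\qquad (i,a)\text{ admissible},\quad i+a=t.
\]
There are at most $T\le\Lambda$ of them, so the stack has at most $\beta_t$ rows. Padding
it with zero rows gives $\Phi_t$. Observe that $\Phi_t$ depends only on
$\sigma_1,\dots,\sigma_t$.

\subsection{Tracking a changing subspace}
Let $K_0,\dots,K_{T+1}$ be subspaces of $\F_q^n$ such that
\begin{equation}\label{eq:nest}
K_{t+1}\cap\ker\Phi_t\subseteq K_t\qquad(0\le t\le T).
\end{equation}
The \emph{residual spaces} of this sequence are defined, for $0\le i<T$ and admissible
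$(i,a)$, by
\begin{equation}\label{eq:res}
L_{i,0}=\Phi_i(K_{i+1}),\qquad L_{i,a}=L_{i,\lfloor a/2\rfloor}\cap\ker E_{i,a}.
\end{equation}

\begin{lemma}\label{lem:track}
Let $0\le t\le T$. For $i<t$, let $a_i$ be the largest power of two with $a_i\le t-i$. Then
\[
\dim(K_t\cap\ker\Phi_t)\le\sum_{i=0}^{t-1}\dim L_{i,a_i}.
\]
\end{lemma}
\begin{proof}
For $0\le j\le t$, put $W_j=K_t\cap\ker\Phi_j\cap\dots\cap\ker\Phi_t$. Then
$W_t=K_t\cap\ker\Phi_t$, and $W_0=\{0\}$ because $\Phi_0$ is injective. Downward induction
with \eqref{eq:nest} gives $W_j\subseteq K_j$.

Let $i<t$ and $v\in W_{i+1}$. Since $v\in K_{i+1}$, we have $\Phi_iv\in L_{i,0}$. For each
power of two $a\le a_i$ we have $\Phi_{i+a}v=0$, and hence $E_{i,a}\Phi_iv=0$. So $\Phi_i$
maps $W_{i+1}$ into $L_{i,a_i}$. The kernel of this map is $W_i$. It follows that
$\dim W_{i+1}-\dim W_i\le\dim L_{i,a_i}$, and we sum over $i$.
\end{proof}

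\section{Reducing the corank}
Throughout this section, $\beta,G\ge2$ are integers and $q\ge2(8G)^5$. We fix a set
$Z\subseteq\F_q$ of size $2(8G)^5$.

\subsection{Pseudorandom shifts}
We need residues modulo a prime with small Fourier coefficients. The construction is that
of Ajtai, Iwaniec, Koml\'os, Pintz and Szemer\'edi.

\begin{lemma}[\cite{AIKPS}]\label{lem:bias}
Let $p$ be an odd prime, let $\omega=\exp(2\pi\sqrt{-1}/p)$ and let $B\ge2$. There is an
explicit list $H$ of $(B\log p)^{O(1)}$ elements of $\Z_p$ such that
$|\E_{h\in H}\,\omega^{jh}|\le1/B$ for all $j\not\equiv0\pmod p$.
\end{lemma}
\begin{proof}
Put $\ell=\lceil B(\log p+1)\rceil$. Take the first $\ell$ primes different from $p$, and
let $r_0$ be the largest of them. Let $H$ list the residues $sr^{-1}$, where $r$ is one of
these primes and $1\le s\le\ell r_0$.

We may assume $0<|j|<p/2$. Given $r$, let $u\equiv jr^{-1}\pmod p$ with $|u|<p/2$. If
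$|u|<p/(2r_0)$, then $ru=j$ as integers, so $r$ divides $j$. This happens for at most
$\log p$ primes $r$. For every other $r$, the geometric sum $\sum_s\omega^{us}$ has
modulus at most $p/(2|u|)\le r_0$. So the average has modulus at most $(\log p+1)/\ell$.
\end{proof}

We choose integers $B,p$ and a list $H$ as follows.
\begin{itemize}
\item If $\beta\le(8G)^4$, let $B=\beta$, $p=1$ and $H=(0)$.
\item Otherwise let $B=(8G)^2$, let $p$ be a prime with $\beta/B<p\le2\beta/B$, and take
$H$ from Lemma \ref{lem:bias}. In this case $p>B$.
\end{itemize}
In both cases $Bp\ge\beta$ and $B\le(8G)^4$. Index the coordinates of $\F_q^\beta$ by the
first $\beta$ pairs $(i,\tau)$ with $0\le i<B$ and $0\le\tau<p$, in lexicographic order.
For $h\in H$, let $h_i\in\{0,\dots,p-1\}$ be the residue of $ih$. The \emph{group} of the
coordinate $(i,\tau)$ is the residue of $\tau+h_i$ in $\{0,\dots,p-1\}$. Distinct
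coordinates in one group have distinct first indices. For a set $S$ of coordinates, let
$n_c(S)$ be the number of its elements in group $c$.

\begin{lemma}\label{lem:even}
Every set $S$ of coordinates satisfies
$\E_{h\in H}\sum_{c}\bigl|n_c(S)-|S|/p\bigr|\le\beta/(4G)$.
\end{lemma}
\begin{proof}
The sum is zero if $p=1$. Otherwise let $f_i:\Z_p\to\mathbb R$ be the indicator function
of $\{\tau:(i,\tau)\in S\}$ minus its mean. Write
$f_i(\tau)=\sum_{j\ne0}\widehat f_i(j)\omega^{j\tau}$. By Parseval's identity,
$\sum_j|\widehat f_i(j)|^2\le1/4$. Since $n_c(S)-|S|/p=\sum_if_i(c-ih)$, we obtain
\[
\E_{h}\E_c\bigl(n_c(S)-|S|/p\bigr)^2
=\sum_{i,i'}\sum_{j\ne0}\widehat f_i(j)\overline{\widehat f_{i'}(j)}\;
\E_h\,\omega^{j(i'-i)h}
\le\frac B4+B^2\cdot\frac1{4B}\le B .
\]
For $i\ne i'$ we used Lemma \ref{lem:bias}, which applies because $p>B$, and the
Cauchy--Schwarz inequality. Hence the expectation in the statement is at most
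$p\sqrt B\le2\beta/\sqrt B=\beta/(4G)$.
\end{proof}

\subsection{Pairing two subspaces}
Since $q\ge2B$, there is a $B\times B$ Cauchy matrix $(\kappa_{i'i})$ over $\F_q$. All its
submatrices have full rank. For $h\in H$, define the weights
\[
w(i,\tau)=\begin{cases}2i&\text{if }\tau+h_i<p,\\ 2i+1&\text{otherwise,}\end{cases}
\qquad w^*(i,\tau)=2B-1-w(i,\tau).
\]
The weight $w$ is nondecreasing in the lexicographic order. On a level set of $w$, the
index $i$ is constant and the group is strictly increasing in $\tau$. Let $J_h(z)$ be the
$\beta\times\beta$ matrix whose entry in row $(i',\tau')$ and column $(i,\tau)$ is
\[
\kappa_{i'i}\,z^{w^*(i',\tau')+w(i,\tau)}
\]
if these two coordinates lie in the same group, and is zero otherwise. For subspaces
$A,A^*\subseteq\F_q^\beta$ and a matrix $J$, write $\rank(J;A^*,A)$ for the rank of the
matrix $(y^\tr Jx)$, where $y$ and $x$ run over bases of $A^*$ and $A$.

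\begin{lemma}\label{lem:pair}
For all subspaces $A,A^*\subseteq\F_q^\beta$, with ranks taken over $\F_q(z)$,
\[
\E_{h\in H}\rank(J_h(z);A^*,A)\ge\min\{\dim A,\dim A^*\}-\frac{\beta}{2G}.
\]
\end{lemma}
\begin{proof}
Choose a basis of $A$ whose vectors have distinct \emph{first} nonzero coordinates, and a
basis of $A^*$ whose vectors have distinct \emph{last} nonzero coordinates. Call these
coordinates the pivots. The pivot sets $S$ and $S^*$ have sizes $\dim A$ and $\dim A^*$,
and they do not depend on $h$.

Fix $h$ and consider the matrix $(y^\tr J_h(z)x)$ in these bases. Divide the column of $x$
by $z$ to the power $w(\text{pivot of }x)$, and the row of $y$ by $z$ to the power
$w^*(\text{pivot of }y)$. By the monotonicity of $w$, the entries remain polynomials. Now
set $z=0$. This cannot increase the rank.

Let the pivot of $x$ have first index $i$ and group $c$, and let the pivot of $y$ have
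first index $i'$ and group $c'$. After setting $z=0$, a coordinate of $x$ or $y$
contributes only if it lies in the same level set of $w$ as the pivot. For $x$ such
coordinates have group at least $c$, and for $y$ they have group at most $c'$. Equality
holds only at the pivots. So the entry is zero when $c'<c$. When $c'=c$, it is
$\kappa_{i'i}$ times the product of the two pivot entries.

The matrix is therefore block triangular with respect to the groups. Its diagonal block
for group $c$ is an $n_c(S^*)\times n_c(S)$ submatrix of the Cauchy matrix, with rows and
columns multiplied by nonzero scalars. Hence its rank is at least
\[
\sum_c\min\{n_c(S),n_c(S^*)\}\ge\min\{|S|,|S^*|\}
-\sum_c\Bigl|n_c(S)-\frac{|S|}p\Bigr|-\sum_c\Bigl|n_c(S^*)-\frac{|S^*|}p\Bigr|.
\]
Averaging over $h$ and applying Lemma \ref{lem:even} twice gives the claim.
\end{proof}

\subsection{The correction}
Let $\mathcal G(\beta,G)$ be the list of matrices $sJ_h(c)$ with $h\in H$ and $s,c\in Z$.
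It has size $(G\log\beta)^{O(1)}$ and can be computed in time
$\mathrm{poly}(\beta,G,\log q)$.

\begin{prop}\label{prop:corr}
Let $M\in\F_q^{k\times k}$ and $\Phi,\Psi\in\F_q^{\beta\times k}$. Suppose that both
$\ker M\cap\ker\Phi$ and $\ker M^\tr\cap\ker\Psi$ have dimension at most $b$. Then, for
$\Gamma$ uniform in $\mathcal G(\beta,G)$,
\[
\E\,\dim\ker(M+\Psi^\tr\Gamma\Phi)\le b+\frac\beta G .
\]
\end{prop}
\begin{proof}
Put $g=\dim\ker M$, $A=\Phi(\ker M)$ and $A^*=\Psi(\ker M^\tr)$. Both $A$ and $A^*$ have
dimension at least $g-b$. The matrix of $J_h(z)$ on $A^*\times A$ has at most $\beta$ rows,
and its entries have degree less than $4B$. Let $\rho=\rank(J_h(c);A^*,A)$. Lemmas
\ref{lem:pair} and \ref{lem:spec} give
\[
\E_{h,c}\,\rho\ge g-b-\frac\beta{2G}-\frac{4B\beta}{|Z|}.
\]

Now fix $h$ and $c$, and put $Y=\Psi^\tr J_h(c)\Phi$. Choose bases of the domain and the
target in which $M=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. The lower
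right $g\times g$ block of $Y$ is its restriction to $\ker M^\tr\times\ker M$, so it has
rank $\rho$. Take a nonsingular $\rho\times\rho$ submatrix $Y'$ of this block, and adjoin
the rows and columns of $I$. The corresponding minor of $M+sY$ is $s^\rho\det Y'$ plus
terms of higher degree in $s$. So $M+sY$ has rank at least $k-g+\rho$ over $\F_q(s)$.

Since $\rank Y\le\beta$, all minors of $M+sY$ have degree at most $\beta$ in $s$. By Lemma
\ref{lem:spec}, $\E_{s\in Z}\dim\ker(M+sY)\le g-\rho+\beta/|Z|$. The result follows because
$(4B+1)/|Z|\le5/(16G)\le1/(2G)$.
\end{proof}

\section{Lossless rank extractors}
We first obtain a field size that is polylogarithmic in $n$, and then replace $n$ by $k$.

\subsection{Fields of size polylogarithmic in $n$}

\begin{theorem}\label{thm:n}
Let $1\le k\le n$, $n\ge2$ and $0<\eps\le1/2$. Let $\Lambda=\lceil2^{10}\log n/\eps\rceil$
and $q\ge2^{16}\Lambda^{20}$. Then an $(n,k,\eps)_q$-lossless rank extractor of size
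$(n/\eps)^{O(1)}$ can be constructed in time $\mathrm{poly}(n,1/\eps,\log q)$.
\end{theorem}
\begin{proof}
\emph{The list.} Take the sketches $\Phi_0,\dots,\Phi_T$ of Section \ref{sec:sketch}. View
$\F_q^k$ as the span of the first $k$ coordinates of $\F_q^n$, and let $\Psi_t$ consist of
the first $k$ columns of $\Phi_t$. Put $G=\Lambda^4$, so that $q\ge2(8G)^5$. For
$0\le t\le T$, choose $\Gamma_t$ uniformly from $\mathcal G(\beta_t,G)$, independently of
all other choices. Define
\[
P_0=0,\qquad P_{t+1}=P_t+\Psi_t^\tr\Gamma_t\Phi_t\quad(0\le t\le T).
\]
Our list consists of the matrices $P_{T+1}$ for all values of $\sigma_1,\dots,\sigma_T$ and
$\Gamma_0,\dots,\Gamma_T$. Since $\log\beta_t\le\Lambda$, each choice has $\Lambda^{O(1)}$
values. So the list has size $\Lambda^{O(T)}=(n\Lambda)^{O(1)}=(n/\eps)^{O(1)}$. All the
matrices involved have dimensions $(n/\eps)^{O(1)}$, which gives the time bound.

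\emph{The two kernels.} Fix a subspace $V\subseteq\F_q^n$ of dimension $k$, and let the
columns of $X\in\F_q^{n\times k}$ be a basis of $V$. Put
\[
K_t=V\cap\ker P_t,\qquad K_t^*=\ker (P_tX)^\tr\subseteq\F_q^k\subseteq\F_q^n .
\]
Since $P_tX$ is square, $\dim K_t=\dim K_t^*$. If $\Phi_tv=0$, then $P_{t+1}v=P_tv$. If
$\Psi_ty=0$, then $y^\tr P_{t+1}=y^\tr P_t$. Thus both sequences satisfy \eqref{eq:nest}.
Below, $L_{i,a}$ denotes the residual spaces \eqref{eq:res} of either sequence.

\emph{Failure events.} For either sequence, say that an admissible pair $(i,a)$ fails if
\[
\dim L_{i,\lfloor a/2\rfloor}\le g_{i+a}\qquad\text{and}\qquad\dim L_{i,a}>g_{i+2a+2}.
\]
The matrices $\Phi_i$ and $P_{i+1}$ are determined by $\sigma_1,\dots,\sigma_i$ and
$\Gamma_0,\dots,\Gamma_i$. Hence $L_{i,\lfloor a/2\rfloor}$ is determined by
$\sigma_1,\dots,\sigma_{i+\lfloor a/2\rfloor}$ and $\Gamma_0,\dots,\Gamma_i$. In
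particular, it is independent of the digits \eqref{eq:seed} that select $E_{i,a}$.
Condition on any value of this space of dimension at most $g_{i+a}$. Lemma \ref{lem:cond}
and \eqref{eq:param} give
\[
\E\dim L_{i,a}\le\beta_i\Lambda^{-2a-6}=g_{i+2a+4}.
\]
By Markov's inequality, the pair fails with probability at most $\Lambda^{-2}$.

For $0\le t\le T$, say that round $t$ fails if
\[
\dim(K_t\cap\ker\Phi_t)\le g_{t+2},\qquad\dim(K_t^*\cap\ker\Phi_t)\le g_{t+2}
\qquad\text{and}\qquad\dim K_{t+1}>g_{t+1}.
\]
The matrix $\Gamma_t$ is independent of $(P_t,\Phi_t)$. Condition on any value of this pair
for which the first two inequalities hold. Proposition \ref{prop:corr}, applied to $P_tX$,
$\Phi_tX$ and $\Psi_t$, gives
\[
\E\dim K_{t+1}\le g_{t+2}+\beta_t/\Lambda^4=2g_{t+2}.
\]
So the round fails with probability at most $2/\Lambda$.

There are two sequences, at most $T^2$ admissible pairs, and $T+1$ rounds. The probability
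that anything fails is at most
\[
\frac{2T^2}{\Lambda^2}+\frac{2(T+1)}\Lambda\le\frac{6T}\Lambda\le\eps .
\]

\emph{Decay of the corank.} Suppose that nothing fails. We show by induction that
$\dim K_t\le g_t$ for $0\le t\le T+1$. For $t=0$ we have $\dim K_0=k\le g_0$. Let $t\le T$
and assume the bound for all indices up to $t$.

Fix either sequence and let $i<t$. Then $\dim L_{i,0}\le\dim K_{i+1}\le g_{i+1}$. Since
$(i,1),(i,2),(i,4),\dots$ do not fail, we obtain successively
\[
\dim L_{i,a}\le g_{i+2a+2}\le g_{i+2a}
\]
for every power of two $a\le t-i$. The largest such $a$ satisfies $i+2a\ge t+1$, so its
residual space has dimension at most $g_{t+3}$. By Lemma \ref{lem:track}, both
$K_t\cap\ker\Phi_t$ and $K_t^*\cap\ker\Phi_t$ have dimension at most
$t\,g_{t+3}\le g_{t+2}$. Since round $t$ does not fail, $\dim K_{t+1}\le g_{t+1}$.

Finally $g_{T+1}=1/\Lambda<1$, so $V\cap\ker P_{T+1}=\{0\}$.
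\end{proof}

\subsection{Fields of size polylogarithmic in $k$}

\begin{proof}[Proof of the Main Theorem]
We compose several independently chosen maps that reduce the ambient dimension, and then
apply Theorem \ref{thm:n}. By Lemma \ref{lem:cond} with $m=k$, a random $E_j$ is injective
on a given $k$-dimensional subspace of $\F_q^N$ except with probability at most $N/D$.

First use this lemma with $N=n$ and $D=\lceil4n/\eps\rceil$. The error is at most $\eps/4$,
and the new ambient dimension is $n_0=O(k\log(n/\eps))$. By padding we may assume
$n_0\ge2k$.

Next, as long as the current dimension $N$ exceeds $(32k/\eps)^4$, use the lemma with
$D=N^2$. Then $R\le N^3$, and the number of rows is at most
\[
14k\log N\le32kN^{1/4}\le\sqrt N .
\]
We pad it to $\lfloor\sqrt N\rfloor$. Such a step has error at most $1/N$. The errors of
these steps sum to at most $2(32k/\eps)^{-4}\le\eps/4$, and the product of their list sizes
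is at most $n_0^{2(1+1/2+1/4+\cdots)}=n_0^4$.

We reach a dimension $n'$ with $2k\le n'\le(32k/\eps)^4$. Apply Theorem \ref{thm:n} with
parameters $n'$, $k$ and $\eps/2$. Now $\Lambda=O(\log(2k)/\eps^2)$. Since
$\log(2k)/\eps\ge2$, we have $2^{16}\Lambda^{20}\le(\log(2k)/\eps)^C$ for an absolute
constant $C$, so the field is large enough. The composed list has error at most $\eps$ and
size at most
\[
\lceil4n/\eps\rceil\cdot n_0^4\cdot(n'/\eps)^{O(1)}=n\,(k\log n/\eps)^{O(1)}.
\]
Every step takes time $\mathrm{poly}(n,1/\eps,\log q)$.
\end{proof}

\end{document}
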